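\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BE{\mathbb E}
\def\A{\mathcal A}
\def\cO{\mathcal O}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Lloc{\Lambda_{\mathrm{loc}}}
\def\Zrat{Z^{\mathrm{rat}}}
\def\ZL{Z^{\Lambda}}
\def\hair{\mathrm{Hair}}
\def\loc{\mathrm{Loc}}
\def\String{\mathrm{String}}
\def\SO{\mathrm{SO}}
\def\w{\omega}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The hair map of boundary links is not injective at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

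\begin{abstract}
Garoufalidis and Kricker lifted the Kontsevich integral of a boundary link to
an invariant $\Zrat$ with values in trivalent graphs whose edges carry
noncommutative rational functions. For acyclic links the same construction
gives graphs labeled by the group ring of the free group. We show that, for
two or more components, the passage from the group ring to rational functions
has an infinite dimensional kernel in every positive even degree. In
particular the hair map is not injective on theta graphs, and the localized
invariant is not a universal finite type invariant of acyclic links with
respect to the null move. The kernel elements are explicit. They vanish once
the Alexander polynomial of the trefoil is inverted, and they are detected by
averaging over outer automorphisms of a compact Lie algebra. The same averages
show that the two-loop part of $\Zrat$ detects the orientation of some
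two-component links.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Beads, denominators and hair}

Let $F$ be the free group on $t_1,\dots,t_g$, let $\La=\BZ[F]$, and let $\Lloc$
be the Cohn localization of $\La$, in which every matrix that is invertible
over $\BZ$ becomes invertible. Garoufalidis and Kricker \cite{GK} associate to
a boundary link of $g$ components an invariant $\Zrat$. It consists of a class
of Hermitian matrices and a series of trivalent graphs whose edges are labeled
by \emph{beads} in $\Lloc$. The graphs are taken modulo the usual local
relations and one global relation, the \emph{wrapping relation} $\w$. The
\emph{hair map} replaces $t_i$ by an exponential of legs, and turns $\Zrat$
into the Kontsevich integral.

A boundary link is \emph{acyclic} if the free cover of its complement has
trivial first homology. For such links the construction gives an invariant with
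beads in $\La$, which we denote by $\ZL$. There are thus three invariants,
related by two maps:
\begin{equation}
\label{eq.maps}
\A(\La)/\w \xrightarrow{\ \loc\ } \A(\Lloc)/\w \xrightarrow{\ \hair\ }
\{\text{Jacobi diagrams on $g$ circles}\}.
\end{equation}
It is shown in \cite[Section 8]{GK} that $\ZL$ is a universal finite type
invariant with respect to the null move of \cite{GR}, and in
\cite[Section 7.5]{GK} the invariants $\ZL$ and $\Zrat$ are treated as
equivalent. How much these invariants add to the Kontsevich integral depends on
the kernels of the maps \eqref{eq.maps}. This in turn depends on the wrapping
relation, whose analysis in degree $2$ is posed as a problem in
\cite[Section 3.5]{GK}. The \emph{degree} of a graph is its number of
trivalent vertices, so degree $2$ means two loops.

\subsection{Earlier work}

For knots the wrapping relation is trivial, and the hair map is injective in
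degree $2$. Patureau-Mirand \cite{P} proved that it is not injective in
general. His example lies in a large degree and rests on a zero divisor found by
Vogel \cite{V}. Audoux and Moussard \cite{AM} showed that the rational invariant
of knots is not universal when nontrivial Alexander polynomials are allowed.

It is not known whether rational Vassiliev invariants detect the orientation of
knots. They do not up to four loops \cite{MO,K2}, and neither do quantum group
invariants \cite{K1}. They do detect the orientation of two-component string
links \cite{DK}.

\subsection{The main results of the paper}

Let $\iota$ be the automorphism of $F$ that inverts every generator. It acts on
graphs through their beads, and corresponds to replacing a link $L$ by its
\emph{inverse} $-L$, in which all components are reversed. Links are oriented
and their components are ordered.

\begin{theorem}
\label{thm.kernel}
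Let $g\geq 2$ and $n\geq 1$. The kernel of
\[
\loc\colon \A_{2n}(\La)/\w \longrightarrow \A_{2n}(\Lloc)/\w
\]
is infinite dimensional, and so is each of the two eigenspaces of $\iota$ in
it. Consequently the hair map is not injective on $\A_{2n}(\La)/\w$. The same
holds modulo the action of the group $\String_g$ of automorphisms of $F$ that
send each generator to a conjugate of itself.
\end{theorem}

Here is one element of the kernel. Write $t=t_1$ and $s=t_2$, and let $[a,b,c]$
denote the theta graph with beads $a,b,c$. The element is
\begin{equation}
\label{eq.example}
[\,t^6,\ \psi,\ st^{-6}s^{-1}]+[\,t^6st^6,\ \psi,\ s\,],
\qquad \psi=t+t^2-t^4-t^5 .
\end{equation}

The kernel is realized by links.

\begin{theorem}
\label{thm.links}
For every $n\geq 1$ there is an acyclic two-component boundary link
$L\subset S^3$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\Zrat(L)$ agrees with $\Zrat$ of the unlink in its matrix part
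and in all degrees at most $2n$.
\item[\rm(b)] An invariant of type $2n$ with respect to the null move
distinguishes $L$ from the unlink and from $-L$.
\end{itemize}
\end{theorem}

So the universal property belongs to $\ZL$, and fails for $\Zrat$ in every
positive even degree. Localization does not destroy all information about
orientation, however.

\begin{theorem}
\label{thm.orientation}
For every $n\geq 1$ there is an acyclic two-component boundary link
$L\subset S^3$ such that $\Zrat_{2n}(L)\neq\Zrat_{2n}(-L)$.
\end{theorem}

\subsection{The ideas of the proof}

The proofs rest on three facts.

\medskip\noindent
\textbf{Fact 1.} \emph{A wrapping relation can have a denominator that cancels.}

A wrapping relation starts from a graph with one leg. Passing the end of the leg
across a bead $t^6$ multiplies the bead of the leg by $1-t^6$. If the leg
carries $(t-1+t^{-1})^{-1}$, the product is a Laurent polynomial. The one term
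in which the denominator would remain vanishes by symmetry. See
Section~\ref{sec.relation}.

\medskip\noindent
\textbf{Fact 2.} \emph{The wrapping relation is a divergence.}

Evaluate graphs on a compact Lie algebra as in \cite{BN}, with each $t_i$ acting
by an automorphism, and average over the inner conjugates of these
automorphisms. The wrapping relation then becomes integration by parts. This is
the usual mechanism behind Schwinger--Dyson equations for Haar measure; for its
diagrammatic form see \cite{A}. We use an outer automorphism that permutes six
copies of $\mathfrak{so}_3$. It has the primitive sixth roots of unity as
eigenvalues, so $t-1+t^{-1}$ does not act invertibly, and the relation of Fact~1
need not hold. See Section~\ref{sec.weights}.

\medskip\noindent
\textbf{Fact 3.} \emph{Some of these averages extend to $\Lloc$.}

This happens when the automorphisms are permutations that generate a $p$-group
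and whose cycles form a plane tree. A tree that differs from its mirror image
gives Theorem~\ref{thm.orientation}. See Section~\ref{sec.trees}.

\subsection{Future directions}

The main question in this subject is whether the Kontsevich integral
distinguishes all knots and links, and we do not settle it.
Theorem~\ref{thm.links} says nothing about the degrees above $2n$, so it does
not produce two links with the same Kontsevich integral.
Theorem~\ref{thm.orientation} concerns $\Zrat$, and we do not know whether the
difference that it detects survives the hair map. We also leave open whether
the second map of \eqref{eq.maps} is injective in degree $2$.

\section{Diagrams with beads and their relations}

\subsection{The wrapping relation}

In this section we recall the definitions of \cite[Sections 3.3--3.5]{GK} and
fix notation. Let $R$ be $\La$ or $\Lloc$, with the involution
$r\mapsto\bar r$ induced by $\gamma\mapsto\gamma^{-1}$ for $\gamma\in F$.

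The rational vector space $\A(R)$ is spanned by trivalent graphs with a cyclic
order at each vertex, and with an orientation and a bead in $R$ on each edge.
The relations are the following:
\begin{itemize}
\item AS, and IHX at an edge with bead $1$;
\item linearity in each bead;
\item reversing an edge replaces its bead $r$ by $\bar r$;
\item \emph{vertex invariance}: if the three edges at a vertex point towards
it, their beads may all be multiplied on the right by one element of $F$.
\end{itemize}

Let $h$ be a further noncommuting variable, and let $\eta_i$ be the derivation
defined on $R$ by
\[
\eta_i(t_j)=\delta_{ij}\,(t_ih-ht_i).
\]
A label $phq$ on an edge stands for a new trivalent vertex between the beads $p$
and $q$, from which a leg labeled $h$ leaves on a fixed side of the edge.

\begin{definition}
Let $D$ be a graph with beads in $R$ and with exactly one univalent vertex. Its
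leg may carry a bead. Apply $\eta_i$ to the beads of $D$ by the Leibniz rule,
and in each term glue the new leg to the leg of $D$. The result is
$\w_i(D)\in\A(R)$. We write $\A(R)/\w$ for the quotient by all the $\w_i(D)$.
\end{definition}

The general wrapping relation of \cite{GK} has an extra term that depends on the
matrix class. That term is absent for the class of the empty matrix, which we
call \emph{trivial}. All links in our examples have trivial matrix class.

Suppose that $\varphi\in\Lloc$ is a Laurent polynomial in $t_i$ alone, or the
inverse of one. Then
\begin{equation}
\label{eq.inner}
\eta_i(\varphi)=\varphi h-h\varphi ,
\end{equation}
because both sides obey the Leibniz rule and they agree on $t_i$. The case
$\varphi=t_i^{-1}$ shows that $\iota$ commutes with every $\eta_i$. Hence
$\iota$ acts on $\A(\La)/\w$ and on $\A(\Lloc)/\w$, and commutes with $\loc$.

\subsection{Theta graphs}

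The graph $[a,b,c]$ has two vertices $v,v'$ and three edges from $v$ to $v'$.
Their beads are $a,b,c$, in this cyclic order at both vertices. Let $[a,b,c]_n$
be the graph of degree $2n$ obtained by replacing $v$ with a triangle, then a
vertex of that triangle with a triangle, and so on, $n-1$ times in all. The new
edges have bead $1$, and we make the same choices for all $a,b,c$. Vertex
invariance at $v'$ gives
\begin{equation}
\label{eq.VI}
[a\gamma,b\gamma,c\gamma]_n=[a,b,c]_n \qquad (\gamma\in F).
\end{equation}

\section{A wrapping relation with a denominator}
\label{sec.relation}

The goal of this section is to construct elements of $\A(\La)$ that vanish in
$\A(\Lloc)/\w$. As before, $t=t_1$ and $s=t_2$. The polynomial $t-1+t^{-1}$ has
augmentation $1$, so it has an inverse
\[
\varphi=(t-1+t^{-1})^{-1}\in\Lloc, \qquad \bar\varphi=\varphi .
\]
For $m\geq 1$ put
\begin{equation}
\label{eq.psi}
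\psi_m=(1-t^{6m})\,\varphi=(t+t^2-t^4-t^5)(1+t^6+\dots+t^{6m-6})\in\La .
\end{equation}
Note that $\psi_m(1)=0$, and that no exponent in $\psi_m$ is divisible by $6$.

\begin{definition}
\label{def.kappa}
Let $y_k=s^kt^6s^{-k}$. Given positive integers $m_0,\dots,m_r$, put
\[
P_k=y_0^{m_0}\cdots y_k^{m_k},\qquad Q_k=y_{k+1}^{m_{k+1}}\cdots y_r^{m_r},
\]
and define
\[
\kappa_n(m_0,\dots,m_r)=\sum_{k=0}^r\,
[\,P_ks^k,\ \psi_{m_k},\ Q_k^{-1}s^k\,]_n\ \in\A_{2n}(\La).
\]
\end{definition}

The element \eqref{eq.example} is $\kappa_1(1,1)$.

\begin{proposition}
\label{prop.vanish}
The element $\kappa_n(m_0,\dots,m_r)$ vanishes in $\A(\Lloc)/\w$.
\end{proposition}

\begin{proof}
Start with one trivalent vertex $v$. Join its first half-edge to its third by a
loop with bead $e=y_0^{m_0}\cdots y_r^{m_r}$. Let the second half-edge be a leg,
oriented away from $v$, with bead $\varphi$. Replace $v$ by triangles as in
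$[a,b,c]_n$, and call the result $D$. We compute $\w_1(D)$.

By \eqref{eq.inner}, the bead of the leg contributes two terms, in which the end
of the leg is attached to the leg itself. The term $\varphi h$ creates a loop
edge with bead $1$, and the term $h\varphi$ creates a loop edge with bead
$\varphi$. Both beads are fixed by the involution. Turning the new loop over
therefore preserves the graph and reverses the cyclic order at one vertex. So
both terms vanish by AS.

In the remaining terms the leg is attached to the loop with bead $e$. Attaching
it between the factors of $e=pq$ gives $[p,\varphi,q^{-1}]_n$, up to a sign that
does not depend on the factorization. Since $\eta_1(s)=0$, only the factors
$t^{6m_k}$ of $e$ contribute. The $k$th of them occurs as
\[
e=(P_ks^kt^{-6m_k})\cdot t^{6m_k}\cdot(s^{-k}Q_k).
\]
By \eqref{eq.inner}, its contribution is the attachment just after it minus the
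attachment just before it, that is,
\[
[P_ks^k,\ \varphi,\ Q_k^{-1}s^k]_n-
[P_ks^kt^{-6m_k},\ \varphi,\ Q_k^{-1}s^kt^{-6m_k}]_n .
\]
By \eqref{eq.VI} and \eqref{eq.psi} this equals
$[P_ks^k,\psi_{m_k},Q_k^{-1}s^k]_n$. Hence
$\w_1(D)=\pm\kappa_n(m_0,\dots,m_r)$.
\end{proof}

\section{Weight systems from outer automorphisms}
\label{sec.weights}

In this section we show that some of the elements $\kappa_n$ do not vanish in
$\A(\La)/\w$.

\subsection{Averaging respects the wrapping relation}
\label{sub.average}

Let $X$ be a finite set. Let $\mathfrak g=(\BR^3)^X$ be the orthogonal sum of
copies of $\mathfrak{so}_3=(\BR^3,\times)$, and let $f_{abc}$ be its structure
constants in the standard basis. Matrices act on row vectors from the right. An
automorphism of $\mathfrak g$ is a permutation of $X$ together with a
\emph{block} in $\SO(3)$ for each $x\in X$. The inner automorphisms form the
compact group $K=\SO(3)^X$. Its Lie algebra is spanned by the matrices
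$A_a=(f_{abc})_{b,c}$.

Given a homomorphism $\rho\colon F\to\mathrm{Aut}(\mathfrak g)$ and a graph
$\Ga$, place $f$ at each trivalent vertex, place the matrix $\rho(r)$ on each
edge with bead $r$, and contract all indices. Denote the result by
$\la\Ga\ra_\rho$. This evaluation respects the relations of $\A(\La)$, because
$f$ is antisymmetric and satisfies the Jacobi identity, and $\rho(F)$ consists
of orthogonal matrices that preserve $f$. It depends only on the conjugacy class
of $\rho$.

\begin{definition}
Fix automorphisms $T_1,\dots,T_g$ of $\mathfrak g$. For
$u=(u_1,\dots,u_g)\in K^g$ let $\rho_u(t_i)=u_i^{-1}T_iu_i$. Define
\[
W(\Ga)=\int_{K^g}\la\Ga\ra_{\rho_u}\,du ,
\]
where $du$ is the Haar probability measure.
\end{definition}

\begin{proposition}
\label{prop.W}
$W$ descends to a linear map $\A(\La)/\w\to\BR$. If $T_i=1$ for all $i>2$, then
$W$ is invariant under $\String_g$.
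\end{proposition}

\begin{proof}
Let $D$ be a graph with one leg. Evaluating $D$ with the index $a$ on its leg
gives a smooth function $V_a$ on $K^g$. Let $\partial_a$ denote differentiation
along the flow $u_i\mapsto u_i\exp(\tau A_a)$. Then
\[
\partial_a\rho_u(t_j)=\delta_{ij}\bigl(\rho_u(t_i)A_a-A_a\rho_u(t_i)\bigr).
\]
By the Leibniz rule, $\partial_a\rho_u(r)$ is obtained from $\eta_i(r)$ by
applying $\rho_u$ and substituting $A_a$ for $h$. Up to a fixed sign, $A_a$ is
the value of a trivalent vertex whose third edge has index $a$. Hence
\[
\la\w_i(D)\ra_{\rho_u}=\pm\sum_a\partial_aV_a(u).
\]
The flows preserve Haar measure, so each summand has integral zero.

If $T_i=1$ for $i>2$, then $W$ factors through the retraction of $F$ onto
$\la t_1,t_2\ra$. The group $\String_g$ is generated by the automorphisms that
conjugate one generator by another \cite[Section 6.1]{GK}. Each of these induces
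an inner automorphism of the retract, and so preserves $W$.
\end{proof}

For $3\times 3$ matrices $A,B,C$ put
\[
\theta(A,B,C)=\sum\epsilon_{ijk}\,\epsilon_{i'j'k'}\,A_{ii'}B_{jj'}C_{kk'} .
\]
This trilinear form is symmetric. It is unchanged when all three arguments are
multiplied on the right by one rotation, and
\begin{equation}
\label{eq.theta}
\theta(A,B,I)=\tr A\,\tr B-\tr(AB).
\end{equation}
In $\mathfrak{so}_3$ we have $\tr(A_aA_bA_c)=\epsilon_{abc}$. So we may, and do,
orient the triangles in $[a,b,c]_n$ in such a way that they do not change its
value. Writing $\rho(r)_{xz}$ for the $3\times3$ submatrix of $\rho(r)$ indexed
by $x,z\in X$, we obtain
\begin{equation}
\label{eq.value}
\la\,[a,b,c]_n\ra_\rho=\sum_{x,z\in X}
\theta\bigl(\rho(a)_{xz},\rho(b)_{xz},\rho(c)_{xz}\bigr).
\end{equation}

\subsection{An integral over the rotation group}

We write $\BE$ for expectation.

\begin{lemma}
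\label{lem.integral}
Let $Y$ be a rotation by the angle $\alpha$, and let $B$ be Haar distributed in
$\SO(3)$. Then
\[
\BE\,\theta(Y^mB^{-1}YB,\ B,\ I)=c_m, \qquad\text{where}\quad
c_m=-\tfrac43\sin\alpha\,\sin m\alpha .
\]
\end{lemma}

\begin{proof}
Multiply the three arguments on the right by $C=B^{-1}$. By \eqref{eq.theta} the
integrand is
\[
\tr(Y^{m+1}C)\,\tr C-\tr(Y^mCYC).
\]
Schur orthogonality gives
$\BE\,C_{ab}C_{cd}=\frac13\delta_{ac}\delta_{bd}$. So the first term has mean
$\frac13\tr Y^{m+1}$, and the second has mean
$\frac13\sum_{a,b}(Y^m)_{ab}Y_{ab}=\frac13\tr Y^{m-1}$. The lemma follows from
$\tr Y^k=1+2\cos k\alpha$.
\end{proof}

\subsection{The value of $W$ on $\kappa_n$}

We now take $X=\BZ/6\sqcup X'$, where $X'$ is a finite set, and choose an angle
$\alpha$ and a permutation $\pi$ of $X$. Let $R$ be a rotation by $\alpha/6$.
Choose the automorphisms as follows:
\begin{itemize}
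\item $T_1$ sends $x\in\BZ/6$ to $x+1$ with block $R$, and is the identity on
$(\BR^3)^{X'}$;
\item $T_2$ is the permutation $x\mapsto x\pi$, with all blocks equal to $I$;
\item $T_i=1$ for $i>2$.
\end{itemize}
Define
\[
\varepsilon(x,z)=
\begin{cases}
\ \ 1 & \text{if } x,z\in\BZ/6 \text{ and } z-x\in\{1,2\},\\
-1 & \text{if } x,z\in\BZ/6 \text{ and } z-x\in\{4,5\},\\
\ \ 0 & \text{otherwise.}
\end{cases}
\]
Put $\lambda=\frac13(1+2\cos\alpha)$. Let $\lambda_z=\lambda$ for $z\in\BZ/6$,
and $\lambda_z=1$ for $z\in X'$.

\begin{proposition}
\label{prop.value}
Suppose that $\pi$ has no cycle of length $2$, and let
\[
\Sigma(\pi)=\sum_{x\in X}\bigl(\varepsilon(x,x\pi)\,\lambda_{x\pi^2}
+\varepsilon(x,x\pi^2)\,\lambda_{x\pi}\bigr).
\]
Then
\[
W\bigl(\kappa_n(m,1,1)\bigr)=c_m\,\Sigma(\pi), \qquad
W\bigl(\iota\kappa_n(m,1,1)\bigr)=-c_m\,\Sigma(\pi^{-1}).
\]
\end{proposition}

\begin{proof}
Simultaneous conjugation does not change $\la\Ga\ra_\rho$, so we may set $u_2=1$
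and average over $u_1=(k_x)_{x\in X}$ alone. The $k_x$ are independent and Haar
distributed in $\SO(3)$.

The element $t^j$ sends $x\in\BZ/6$ to $x+j$ with block
$B=k_x^{-1}R^jk_{x+j}$. In particular, $t^6$ fixes every point of $X$. Its
block is $Y_x=k_x^{-1}R^6k_x$ for $x\in\BZ/6$, and $Y_x=I$ for $x\in X'$. We use
two observations.
\begin{itemize}
\item[(i)] $\BE\,Y_z^{\pm1}=\lambda_zI$ for every $z\in X$, by Schur's lemma.
\item[(ii)] If $x\in\BZ/6$ and $6\nmid j$, then $B$ is Haar distributed and
independent of $Y_x$, and $Y_{x+j}=B^{-1}Y_xB$. Hence
$\BE\,\theta(Y_x^mY_{x+j},B,I)=c_m$ by Lemma~\ref{lem.integral}.
\end{itemize}

The element $y_k$ fixes $x$, with block $Y_{x\pi^k}$. So the two outer beads in
the $k$th term of Definition~\ref{def.kappa} both send $x$ to $x\pi^k$, and only
the pairs $(x,x\pi^k)$ contribute to \eqref{eq.value}. Points $x\in X'$
contribute nothing, since there the middle bead acts as $\psi_{m_k}(1)=0$.

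The term $k=0$ vanishes, because no exponent in $\psi_m$ is divisible by $6$.

For $k=1$ and $k=2$ the middle bead is $t+t^2-t^4-t^5$. Its $(x,x\pi^k)$
submatrix vanishes unless $x\pi^k=x+j$ with $j\in\{1,2,4,5\}$. In that case it
equals $\varepsilon(x,x\pi^k)B$, and the points $x,x\pi,x\pi^2$ are distinct.
The contributions of $x$ to these two terms are
\[
\varepsilon(x,x\pi)\,\theta\bigl(Y_x^mY_{x\pi},\ B,\ Y_{x\pi^2}^{-1}\bigr)
\quad\text{and}\quad
\varepsilon(x,x\pi^2)\,\theta\bigl(Y_x^mY_{x\pi}Y_{x\pi^2},\ B,\ I\bigr).
\]
In the first, $Y_{x\pi^2}$ is independent of the other matrices. In the second,
$Y_{x\pi}$ is. Averaging that matrix by (i), and then applying (ii), gives the
first formula.

Applying $\iota$ amounts to replacing $T_1$ and $T_2$ by their inverses. This
replaces $\pi$ by $\pi^{-1}$. It replaces $\varepsilon$ by $-\varepsilon$, since
$t^j$ now sends $x$ to $x-j$. Finally it replaces $\alpha$ by $-\alpha$, which
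changes neither $c_m$ nor $\lambda$. This gives the second formula.
\end{proof}

\begin{example}
For the element \eqref{eq.example} only the terms $k=0,1$ are present, and the
same computation gives $c_1\sum_x\varepsilon(x,x\pi)$. With $X=\BZ/6$ and
$x\pi=x+1$, its value is $-8\sin^2\alpha$.
\end{example}

\subsection{Proof of Theorem \ref{thm.kernel}}
\label{sub.proof}

Take $X'=\{p,q\}$, and let $\pi$ be the $5$-cycle
\[
0\mapsto3\mapsto4\mapsto p\mapsto q\mapsto0 .
\]
Since $\varepsilon(0,3)=\varepsilon(3,0)=0$, we have
\begin{align*}
\Sigma(\pi)&=\varepsilon(3,4)\lambda_p+\varepsilon(0,4)\lambda_3=1-\lambda,\\
\Sigma(\pi^{-1})&=\varepsilon(4,3)\lambda_0+\varepsilon(4,0)\lambda_3=0 .
\end{align*}
Write $\kappa^{(m)}=\kappa_n(m,1,1)$. By Proposition~\ref{prop.value},
\begin{equation}
\label{eq.final}
W(\kappa^{(m)})=-\tfrac89\,(1-\cos\alpha)\sin\alpha\,\sin m\alpha,
\qquad W(\iota\kappa^{(m)})=0 .
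\end{equation}
This holds for every $\alpha$, and the functions $\sin m\alpha$ with $m\geq1$
are linearly independent. By Proposition~\ref{prop.W}, for either choice of sign
the elements $\kappa^{(m)}\pm\iota\kappa^{(m)}$ are linearly independent in
$\A_{2n}(\La)/\w$, and they remain so modulo $\String_g$. By
Proposition~\ref{prop.vanish} they lie in the kernel of $\loc$. The hair map
factors through $\loc$ by \cite[Section 7.1]{GK}, so it kills them too. \qed

\section{From diagrams to links}

In this section we realize the elements above by links in $S^3$.

\subsection{The invariant without denominators}

Let $\cO\subset S^3$ be the standard unlink, so that
$\pi_1(S^3\smallsetminus\cO)=F$. A Y-graph in $S^3\smallsetminus\cO$ is
\emph{null} if its three leaves are nullhomotopic; see \cite{GGP,H} for surgery
on Y-graphs. For a disjoint union $G$ of null Y-graphs, let $\cO_G$ be the link
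obtained by surgery on $G$, and put
\[
[G]=\sum_{G'\subset G}(-1)^{|G|-|G'|}\,\cO_{G'} .
\]
The \emph{complete contraction} $\la G\ra\in\A(\La)$ is the sum over all
pairings of the leaves of $G$. Each pair of leaves is replaced by an edge whose
bead is their equivariant linking number.

We use the following results of \cite[Section 8]{GK}.
\begin{itemize}
\item[(Z1)] Acyclic links have an invariant $\ZL$ with values in the completion
of $\A(\La)/\w$, and $\ZL(\cO)=1$. Its image under $\loc$ is the diagram part of
$\Zrat$.
\item[(Z2)] $\ZL_d$ is of type $d$ with respect to the null move. In particular
$\ZL_d([G])=0$ if $|G|>d$.
\item[(Z3)] $\ZL_{2n}([G])=\la G\ra$ if $|G|=2n$.
\end{itemize}
These are statements about $F$-links, that is, boundary links with a chosen map
of the link group to $F$. For two components this is no extra structure
\cite[Section 7.5]{GK}.

\begin{remark}
In view of Theorem~\ref{thm.kernel}, it matters that the invariance in (Z1) can
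be checked without denominators. For an acyclic link the equivariant linking
matrix $M$ of a surgery presentation is invertible over $\La$. Two steps of
\cite{GK} deserve a comment.

The first is the term $\tr(M^{-1}\eta_i(M))$ in the general wrapping relation.
Modulo cyclic permutations it is additive under products of matrices, and it
vanishes on elementary matrices and on $\pm t_j$. So it vanishes for every
invertible $M$, because the Whitehead group of $F$ is trivial \cite{S}.

The second is invariance under a handle slide. The proof in
\cite[Section 5.4]{GK} integrates one variable at a time, and so inverts a
diagonal entry of $M$. This can be avoided. The slide substitutes $x_j+y$ for
$x_j$, and then merges the $y$-legs with the $x_i$-legs along
Baker--Campbell--Hausdorff trees. The terms in which no such tree has a
trivalent vertex make up the substitution $x_j\mapsto x_j+x_i$. This changes $M$
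by an elementary congruence, and preserves the integral. In every other term a
tree takes a $y$-leg, which is a derivative with respect to $x_j$. The trees
have no $x_j$-legs, so such a term is a divergence with respect to $x_j$. Its
integral vanishes by integration by parts \cite[Appendix A.3]{GK}, which uses
only the inverse of the whole covariance matrix.
\end{remark}

\subsection{Surgery on claspers}

The next lemma is an application of standard clasper calculus \cite{GGP,H}.

\begin{lemma}
\label{lem.realize}
Let $y=\sum_{j=1}^N\pm(\Ga_j-\Ga_j')$, where $\Ga_j$ and $\Ga_j'$ are connected
graphs of degree $2n$, with beads in $F$, that differ only in the bead of one
nonseparating edge. Then there is an acyclic link $L\subset S^3$ such that $L$
and $-L$ have trivial matrix class and, modulo terms of degree greater than
$2n$,
\[
\ZL(L)=1+y,\qquad \ZL(-L)=1+\iota y .
\]
\end{lemma}

\begin{proof}
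Embed the graphs $\Ga_j$ disjointly in $S^3\smallsetminus\cO$ so that the
homotopy classes of their edges are given by their beads. We break $\Ga_j$ into
a union $G_j$ of $2n$ Y-graphs by inserting a pair of zero-framed leaves in each
edge.

In every edge but the special one, insert a Hopf link in a small ball. Suppose
that the special edge has bead $\gamma$ in $\Ga_j$ and $\gamma'$ in $\Ga_j'$.
Near its end, insert the Bing double of a curve $C_j$ that represents
$\gamma^{-1}\gamma'$. The two clasps of a Bing double have opposite signs, and
their group elements differ by the class of $C_j$. So the two halves of the edge
can be attached in such a way that the equivariant linking number of these two
leaves is $\pm(\gamma-\gamma')$.

Each leaf bounds a disc in its own ball or solid torus. Hence all leaves are
nullhomotopic, and all other equivariant linking numbers of leaves vanish. Thus
$\la G_j\ra=\pm(\Ga_j-\Ga_j')$. A half twist in an edge changes the sign, so we
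may assume that $\sum_j\la G_j\ra=y$. Let $G=\bigcup_jG_j$ and $L=\cO_G$.

\emph{The ambient manifold.}
By crossing changes, we may choose the curves $C_j$ to form a zero-framed unlink
in $S^3$ when $\cO$ is ignored. Then one leaf of each Bing double bounds a disc
in $S^3$, and these discs miss each other and all other leaves. Push the edges
of $G$ off the discs, across their boundaries, along arcs that avoid $\cO$. This
changes no $\la G_j\ra$. Surgery on a Y-graph with a leaf that bounds such a
disc does not change the manifold. After that Y-graph is deleted, its neighbors
along Hopf links have leaves that bound discs, and so on. Since the special
edges do not separate, all of $G$ is eventually deleted. So $L$ lies in $S^3$.

\emph{The matrix.}
By \cite[Section 8.3]{GK}, the equivariant linking matrix of the surgery link of
$G$ is
$\left(\begin{smallmatrix}0&I\\ I&U\end{smallmatrix}\right)$,
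where $U$ is the equivariant linking matrix of the leaves. Since $U$ is
Hermitian with zero diagonal, elementary congruences replace it by $0$. The
resulting matrix is stably congruent to the empty one. So $L$ is acyclic, and
its matrix class is trivial.

\emph{The invariant.}
We have $L=\sum_{G'\subset G}[G']$. Suppose that $G'$ contains some but not all
of the Y-graphs of some $G_j$. Then one of its Y-graphs has a Hopf leaf whose
partner is absent, and so $[G']=0$. If $G'$ contains two or more of the $G_j$,
it contributes only in degrees above $2n$, by (Z2). The remaining terms give
$1+y$, by (Z2) and (Z3).

\emph{The inverse.}
Place the components of $\cO$ in a plane, with their centers on a line. The half
turn $\sigma$ about that line reverses each component, and induces $\iota$ on
$F$. Hence $-L=\cO_{\sigma(G)}$ and $\la\sigma(G_j)\ra=\iota\la G_j\ra$, and the
preceding two paragraphs apply to $\sigma(G)$.
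\end{proof}

\subsection{Proof of Theorem \ref{thm.links}}

Let $g=2$. Since $\psi_1=(t-t^4)+(t^2-t^5)$, the element $y=\kappa_n(1,1,1)$ has
the form required in Lemma~\ref{lem.realize}. Let $L$ be the resulting link.
Part (a) follows from (Z1) and Proposition~\ref{prop.vanish}.

For part (b), take $W$ as in Section~\ref{sub.proof}, with $\alpha$ a right
angle. By (Z2), the invariant $W\circ\ZL_{2n}$ is of type $2n$. By
\eqref{eq.final}, it equals $-\frac89$ on $L$, and it vanishes on $-L$ and on
the unlink. \qed

\section{Plane trees and the orientation of links}
\label{sec.trees}

In this section we find weight systems that survive localization, and use one of
them to prove Theorem~\ref{thm.orientation}.

\subsection{Weight systems that extend to $\Lloc$}

Let $g=2$, and let $T_1$ and $T_2$ be permutations of $X$, with all blocks equal
to $I$. Their \emph{orbit graph} has a black vertex for each cycle of $T_1$ and
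a white vertex for each cycle of $T_2$. It has one edge for each $x\in X$, which
joins the two cycles that contain $x$.

\begin{lemma}
\label{lem.tree}
Suppose that the orbit graph is a tree, and that $T_1$ and $T_2$ generate a
$p$-group. Then $W$ extends to $\A(\Lloc)/\w$, and for $a,b,c\in F$ we have
\[
W([a,b,c]_n)=6\cdot\#\{x\in X : xa=xb=xc\}.
\]
\end{lemma}

\begin{proof}
Let $\rho_1$ be the representation $t_i\mapsto T_i$. We first show that every
$\rho_u$ is conjugate to $\rho_1$ by an element of $K$. Write
$u_i=(u_{i,x})_{x\in X}$. Working outwards from one vertex of the tree, choose
rotations $b_O$ and $w_{O'}$ at the black and white vertices such that
\[
b_O\,u_{1,x}=w_{O'}\,u_{2,x}
\]
whenever the edge $x$ joins $O$ to $O'$. Call this common value $\ell_x$. The
block of $\rho_u(t_i)$ at $x$ is then
$u_{i,x}^{-1}u_{i,xT_i}=\ell_x^{-1}\ell_{xT_i}$, so
$\rho_u=\ell^{-1}\rho_1\ell$. The formula for $W$ now follows from
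\eqref{eq.value}, since $\theta(I,I,I)=6$.

Next let $M$ be a matrix over $\La$ that is invertible over $\BZ$. The
augmentation ideal of the mod $p$ group algebra of a finite $p$-group is
nilpotent. So the integer matrix $\rho_1(M)$ is invertible modulo $p$, and hence
over $\BQ$. Thus every $\rho_u(M)$ is invertible, and every $\rho_u$ extends
uniquely to $\Lloc$. The extension takes the involution to transposition. It
depends smoothly on $u$, because $\Lloc$ is generated by $\La$ and the entries
of the matrices $M^{-1}$. The proof of Proposition~\ref{prop.W} now applies
without change to beads in $\Lloc$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.orientation}}

Let $X=\{1,2,3,4\}\times\BZ/4$. Let $s$ act by $(a,i)\mapsto(a,i+1)$, and let
$t$ act by the three transpositions
\[
(1,0)\leftrightarrow(2,0),\qquad (2,1)\leftrightarrow(3,1),\qquad
(3,0)\leftrightarrow(4,0).
\]
The orbit graph is connected, with $13+4$ vertices and $16$ edges, so it is a
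tree. The permutations $(12)(34)$ and $(23)$ generate a dihedral group of order
$8$. Both $s$ and $t$ lie in its wreath product with $\BZ/4$, which is a
$2$-group. So Lemma~\ref{lem.tree} applies.

Put $w=sts^{-1}$ and
\[
y=[\,t,\ 1,\ wtw^{-1}]_n-[\,t,\ 1,\ 1\,]_n .
\]
Call a point \emph{fixed} if $t$ fixes it. The second graph has the same value
as its image under $\iota$. Since $t$ acts as an involution,
Lemma~\ref{lem.tree} gives
\[
W(y)-W(\iota y)=6\,(N_+-N_-),
\]
where $N_\pm$ is the number of fixed points $x$ for which
$xs^{\pm1}ts^{\mp1}$ is also fixed.

If $x$ and $xs^{\pm1}$ are both fixed, then $x$ is counted by $N_\pm$. There are
equally many such points for the two signs. The other points counted by $N_\pm$
correspond, through $z=xs^{\pm1}$, to those of the six moved points $z$ for
which $zs^{\mp1}$ and $zts^{\mp1}$ are both fixed. For $N_+$ these are the four
points $(a,0)$. For $N_-$ they are $(2,1)$ and $(3,1)$. Hence
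\[
W(y)-W(\iota y)=12,
\]
and $y\neq\iota y$ in $\A_{2n}(\Lloc)/\w$.

Let $L$ be the link that Lemma~\ref{lem.realize} associates to $y$. Both $L$ and
$-L$ have trivial matrix class, and by (Z1) the degree $2n$ parts of their
invariants $\Zrat$ are the classes of $y$ and $\iota y$. \qed

\end{document}
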